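\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\Rout}{R_{\rm out}}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal wrinkle pattern in the Lam\'e problem: uniqueness, discrete spectrum and a self-similar cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

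\begin{abstract}
We determine the structure of the energy-minimizing wrinkle pattern in a radially stretched annular sheet of thickness $h\to0$. The $\Gamma$-limit of the excess energy is a convex functional of the distribution of wavenumbers. We prove that its minimizer is unique and that, although a continuum of wavenumbers is available, it uses only a sequence $k_1<k_2<\dots\to\infty$. Almost minimizers of the F\"oppl--von K\'arm\'an energy are therefore superpositions of families of about $k_nh^{-1/2}$ wrinkles, each with a uniquely determined radial profile. At the edge of the wrinkled region these families form an asymptotically self-similar cascade, which we compute explicitly. The cascade is not geometric: $k_{n+1}/k_n\to1$ and $k_n\le e^{(\pi+o(1))\sqrt n}$. When the wrinkled region is narrow, the first family absorbs more than $85\%$ of the excess length.
\end{abstract}

\noindent\textbf{Keywords:} Wrinkling, thin elastic sheets, pattern selection, asymptotic self-similarity, convex duality.

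\medskip
\noindent\textbf{MSC (2020):} 74K20, 49N15, 49N60, 34B07.

\section{Introduction}

A thin sheet that is pulled in one direction and has too much length in the other responds by wrinkling. Membrane theory predicts where the wrinkles are and how much length they absorb. It does not predict how many there are, or how they end. These features are decided by a correction to the energy that vanishes with the thickness, and they are much harder to obtain than the size of that correction.

The basic example is the Lam\'e problem \cite{GBM,DSVAC}. An annulus $\Omega=\{\Rin<|x|<\Rout\}$ of thickness $h$ is pulled by radial dead loads $\Tin,\Tout$. The energy of an in-plane displacement $u$ and a deflection $\xi$ is
\begin{equation}\label{Eh}
\begin{split}
E_h(u,\xi)={}&\frac12\int_\Omega\Big(\big|e(u)+\tfrac12\nabla\xi\otimes\nabla\xi\big|^2+h^2|\nabla^2\xi|^2\Big)\di x\\
&+\Tin\int_{|x|=\Rin}u_r-\Tout\int_{|x|=\Rout}u_r .
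\end{split}
\end{equation}
For suitable loads the sheet wrinkles in a ring $\Rin<r<R_0$. The length to be absorbed on the circle of radius $r$ vanishes linearly at $R_0$.

Two descriptions of these wrinkles have been proposed. The physical ansatz \cite{DSVAC,DSC} uses one wavenumber, as experiments suggest, and exceeds the relaxed energy $\mathcal E_0$ by a term of order $h|\log h|$. Bella and Kohn \cite{BK} showed, in a nonlinear version of the model, that the optimal excess is of order $h$. They attained it with wrinkles that refine towards $R_0$.

To understand the transition, Bella \cite{Be} introduced a rectangular model and proved that the excess energy divided by $h$ converges. Bella and Marziani \cite{BM} found the $\Gamma$-limit in that model, and Marziani \cite{Ma} found it for the annulus. The limit $\F_\infty$ is a functional of a measure that records how the excess length is distributed over radii $r$ and rescaled wavenumbers $k\in\R$.

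This reduces the question of the pattern to a description of the minimizers of $\F_\infty$. It is known that they exist, that their energy is equipartitioned, and that they avoid small $k$ \cite{BM,Ma}. Their finer analysis is left open in \cite{BM}. Since $\F_\infty$ is one-homogeneous, convexity does not even give uniqueness. In this paper we prove the following, both for the annulus and for the rectangular model.

\begin{itemize}
\item \emph{The optimal pattern is unique and its spectrum is discrete.} It consists of infinitely many isolated wavenumbers $k_n$ with $\sum k_n^{-2}<\infty$.
\item \emph{It ends in an explicit self-similar cascade.} For the annulus, the fraction of the excess length at radius $r$ that is carried by wavenumbers above $k$ is asymptotically
\[
\exp\Big(-\frac{2k^2(R_0-r)}{\sqrt{\Tin\Rin R_0^3}}\Big)\qquad\text{as }r\to R_0 .
\]
\item \emph{The cascade does not proceed by period doubling,} nor by any fixed ratio. We have $k_{n+1}/k_n\to1$ and $\log k_n\le(\pi+o(1))\sqrt n$.
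\item \emph{In a narrow wrinkled ring one wavenumber dominates.} It carries more than $85\%$ of the excess length, and we locate it in an explicit interval.
\end{itemize}
Thus both descriptions have a rigorous counterpart. There is always an infinite cascade, but at a fixed distance from $R_0$ its high modes are exponentially small.

We now describe the main ideas. The multiplier $\lambda$ of the length constraint, formally the residual hoop compression, acts as a potential in a family of Schr\"odinger operators indexed by $t\sim k^2$. All these operators are nonnegative, and a wavenumber can be used only if its operator has a zero mode. An orthogonality relation between zero modes gives discreteness.

On a half-line the problem has an explicit solution with continuous spectrum. Its multiplier is the Coulomb potential $2/x$, and its modes are the hydrogen ground states $xe^{-tx}$. An exact identity, \eqref{key} below, shows that the true minimizer is at finite distance from this solution in a scale-invariant sense. This yields the cascade. A Pohozaev-type identity then gives a rate of convergence, and the rate forces the wavenumbers to be numerous.

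Several ingredients come from earlier work. For a fixed period in the rectangular model, Bella \cite{Be} derived differential equations for the Fourier coefficients, exponential decay of high frequencies, and logarithmic bounds near the transition. Cascades made of superposed Fourier modes appear in the physics literature in \cite{Da,HDSRM}. The closest result of the same nature is Conti's theorem \cite{Co} on the asymptotic self-similarity of minimizers in the Kohn--M\"uller model \cite{KM}; there the limiting pattern is not explicit. We also use a trace estimate in the style of Bargmann \cite{Ba} and decay estimates in the style of Agmon \cite{Ag}. The counting argument uses Blaschke products as in rational approximation, where root-exponential spacing is a familiar phenomenon \cite{Ne,TNW}.

Section~\ref{sec:prel} recalls the $\Gamma$-limit and puts it in a normalized form. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:dual} proves discreteness and regularity, Section~\ref{sec:cascade} self-similarity and uniqueness, and Section~\ref{sec:rate} the rate and the count of wavenumbers. In Section~\ref{sec:sheets} we return to the elastic sheet.

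\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
\begin{enumerate}[label=$(\alph*)$]
\item $a\lesssim b$ means $a\le Cb$, where $C$ may depend on the data and on fixed exponents;
\item $\|\cdot\|$ is the norm of $L^2(0,\ell)$, and a prime is the derivative of a function of one variable;
\item $\mu^+$ is the image of a measure $\mu$ in the variables $(r,k)$ under $(r,k)\mapsto(r,|k|)$. In \cite{Ma} the sign of $k$ only distinguishes sines from cosines.
\end{enumerate}

\subsection{The $\Gamma$-limit}
As in \cite[Section 2.3]{Ma}, the bending density in \eqref{Eh} is taken in the polar form $(\partial_{rr}\xi)^2+2r^{-2}(\partial_{r\theta}\xi)^2+r^{-4}(\partial_{\theta\theta}\xi)^2$. We assume
\[
\Tin\Rin<\Tout\Rout,\qquad \frac{\Tin}{\Tout}>\frac{2\Rout^2}{\Rin^2+\Rout^2},
\]
and set $T:=\Tin\Rin$. The radial displacement $u^\star$ of the relaxed problem has $(u^\star)'\ge c>0$, and it equals $T\log(r/R_0)$ on $(\Rin,R_0)$ for some $R_0\in(\Rin,\Rout)$.

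Let $\M_\infty$ be the set of finite positive measures $\mu$ on $(\Rin,\Rout)\times\R$ whose first marginal is $2Tr\log_+(R_0/r)\di r$ and whose distributional derivative $\mu_{,r}$ is a finite measure with $\mu_{,r}\ll\mu$. With the convention $0/0=0$, put
\[
\F_\infty(\mu):=\pi\int\Big[\frac{T}{4k^2}\Big(\frac{\di\mu_{,r}}{\di\mu}\Big)^2+\frac{k^2}{r^3}\Big]\di\mu .
\]
To a deflection $\xi=\sum_{m\in\mathbb Z}\xi_m(r)e^{im\theta}$ we associate
\[
\mu_h(\xi):=\sum_m m^2|\xi_m|^2\di r\otimes\delta_{|m|\sqrt h}.
\]
We call $(u^h,\xi^h)$ \emph{almost minimizers} if $E_h(u^h,\xi^h)\le\inf E_h+o(h)$. The following is the part of \cite[Sections 2.3 and 3]{Ma} that we need. It is used only in Theorem~\ref{thm:lame}(c).

\begin{theorem}[Marziani]\label{thm:Ma}
We have $(\inf E_h-\mathcal E_0)/h\to\min\F_\infty$. For almost minimizers, every sequence $h\to0$ has a subsequence along which $\mu_h(\xi^h)\stackrel*\rightharpoonup\mu^+$, where $\mu$ minimizes $\F_\infty$. Moreover, for all $(u,\xi)$,
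\begin{equation}\label{lower}
\frac{E_h(u,\xi)-\mathcal E_0}{h}\ge\pi\sum_m\int_{\Rin}^{\Rout}\Big(\frac{r(u^\star)'}{h}|\xi_m'|^2+\frac{hm^4}{r^3}|\xi_m|^2\Big)\di r .
\end{equation}
\end{theorem}

\subsection{Rescaling and patterns}
We work with general data $\ell>0$ and $w,g\in C^\infty([0,\ell])$ such that
\begin{equation}\label{H}
\begin{gathered}
w(0)=1,\quad w'\ge0,\qquad g(0)=0,\quad g'(0)=1,\quad g''\le0,\quad g(\ell)>0,\\
g'(\ell)\ne0\quad\text{or}\quad(g''/w^2)'(\ell)\neq0 .
\end{gathered}
\end{equation}
The second line is used only for uniqueness. Put $W(x):=\int_0^xw$ and $\V:=\{v\in H^1(0,\ell):v(0)=0\}$, and for $t>0$ let
\[
e_t(v):=t^{-1}\|v'\|^2+t\|wv\|^2 .
\]
We write $e_t(\cdot,\cdot)$ for the associated bilinear form. We denote by $\omega_1^2<\omega_2^2<\dots$ the eigenvalues of $-v''=\omega^2w^2v$ with $v(0)=v'(\ell)=0$.

\begin{definition}
A \emph{pattern} is a $\sigma$-finite Borel measure $\sigma$ on $(0,\infty)\times\V$ with
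\[
J(\sigma):=\int e_t(v)\di\sigma(t,v)<\infty .
\]
Its \emph{excess length} is $G_\sigma(x):=\int v(x)^2\di\sigma$. The pattern is \emph{admissible} if $G_\sigma=g$. We write $J_*$ for the infimum of $J$ over admissible patterns.
\end{definition}

Since $|(v^2)'|\le t^{-1}v'^2+tv^2$, the function $G_\sigma$ is absolutely continuous and vanishes at $0$.

The \emph{model data} $\ell=1$, $w=1$, $g=x$ correspond to \cite{Be,BM}, with $t=k^2$. The \emph{Lam\'e data} are
\[
\ell=1-\Rin/R_0,\qquad w=(1-x)^{-3/2},\qquad g=-(1-x)\log(1-x).
\]
They satisfy \eqref{H}, because $g''/w^2=-(1-x)^2$. The physical variables are
\begin{equation}\label{phys}
r=R_0(1-x),\qquad k^2=\sqrt{TR_0}\;t,\qquad A(r)=\sqrt{2TR_0}\;v(x),
\end{equation}
with $A$ extended by zero to $r>R_0$.

\begin{lemma}\label{lem:corr}
For every $\mu\in\M_\infty$ of finite energy there is an admissible pattern $\sigma$ for the Lam\'e data such that
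\[
\mu^+=\int A^2\di r\otimes\delta_k\di\sigma,\qquad \F_\infty(\mu)=2\pi T^{3/2}R_0^{-1/2}J(\sigma).
\]
Conversely, every admissible pattern $\sum_n\delta_{(t_n,v_n)}$ with distinct $t_n$ arises in this way.
\end{lemma}
\begin{proof}
Disintegrate $\mu=\int\mu_k\otimes\delta_k\di\varpi(k)$ and put $f=\di\mu_{,r}/\di\mu$. For a.e.\ $k$ we have $\partial_r\mu_k=f(\cdot,k)\mu_k$ with $f(\cdot,k)\in L^2(\mu_k)$. Hence $\mu_k=A_k^2\di r$ with $A_k\in H^1$, $A_k'=fA_k/2$, and $A_k=0$ for $r\ge R_0$. On $\{k=0\}$ finite energy forces $f=0$, so this set carries no mass. Thus
\[
\F_\infty(\mu)=\pi\iint\big(Tk^{-2}A_k'^2+k^2r^{-3}A_k^2\big)\di r\di\varpi ,
\]
and it remains to substitute \eqref{phys}. For the converse take $\mu=\sum_nA_n^2\di r\otimes\delta_{k_n}$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}[Uniqueness and discrete spectrum]\label{thm:disc}
Assume \eqref{H}. Then $J_*$ is attained. There are numbers $0<t_1<t_2<\dots\to\infty$ and functions $v_n\in\V$, positive and smooth on $(0,\ell]$, such that every minimizer $\sigma$ satisfies
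\begin{equation}\label{spec}
\int v^2\di x\otimes\delta_t\di\sigma=\sum_{n=1}^\infty v_n^2\di x\otimes\delta_{t_n}.
\end{equation}
The pattern $\sum_n\delta_{(t_n,v_n)}$ is a minimizer. Moreover:
\begin{enumerate}[label=$(\roman*)$]
\item there are a positive $\lambda\in C^\infty((0,\ell])$ and a number $\beta<w(\ell)$ such that
\begin{equation}\label{EL}
v_n''=(t_n^2w^2-t_n\lambda)v_n,\qquad v_n'(\ell)=\beta t_nv_n(\ell);
\end{equation}
\item $\sum_n t_n^{-1}<\infty$, and $t_1\cdots t_n\ge\omega_1\cdots\omega_n$ for every $n$;
\item there is $\kappa>0$ with $\sum_{t_n\ge\tau}v_n(x)^2\lesssim xe^{-\kappa\tau x}$ for all $x$ and $\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The cascade]\label{thm:casc}
In the setting of Theorem~\ref{thm:disc} the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item As $x\to0$, the probability measures
\[
\nu_x:=\frac1{g(x)}\sum_nv_n(x)^2\,\delta_{xt_n}
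\]
converge weakly to $2e^{-2s}\di s$ on $(0,\infty)$.
\item The numbers $p_n:=v_n'(0)^2$ are positive and $\sum_{t_n\le\tau}p_n\sim2\tau$ as $\tau\to\infty$. As $n\to\infty$, we have $v_n(x)=\sqrt{p_n}\,xe^{-t_nx}(1+o(1))$, uniformly for bounded $t_nx$.
\item For every $\vartheta>0$, $\lambda(x)=2/x+O(x^{-1/2-\vartheta})$.
\item $t_{n+1}/t_n\to1$ and $\log t_n\le(2\pi+o(1))\sqrt n$.
\end{enumerate}
\end{theorem}

For the Lam\'e data, let $k_n$ and $A_n$ correspond to $t_n$ and $v_n$ through \eqref{phys}.

\begin{theorem}[The Lam\'e problem]\label{thm:lame}
\leavevmode
\begin{enumerate}[label=$(\alph*)$]
\item Every minimizer $\mu$ of $\F_\infty$ satisfies $\mu^+=\mu_*:=\sum_nA_n^2\di r\otimes\delta_{k_n}$.
\item If $R_0/\Rin$ is sufficiently close to $1$, then
\[
\int A_1^2\di r>0.85\sum_n\int A_n^2\di r,\qquad 1.25<k_1\frac{(R_0-\Rin)^{1/2}}{(TR_0^3)^{1/4}}<1.43 .
\]
\item For all almost minimizers, $\mu_h(\xi^h)\stackrel*\rightharpoonup\mu_*$ as $h\to0$, without passing to subsequences. For each $n$ there are trigonometric polynomials $\Theta_n^h(\theta)$ of mean square one, whose frequencies $m$ all satisfy $|m|=(k_n+o(1))h^{-1/2}$, such that
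\[
\lim_{N\to\infty}\limsup_{h\to0}\Big\|\partial_\theta\xi^h-\sum_{n\le N}A_n(r)\Theta^h_n(\theta)\Big\|_{L^2(\Omega)}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=$(\roman*)$]
\item By (c), each family of wrinkles separates variables: at leading order its phase does not depend on $r$. The theorem does not determine the factors $\Theta_n^h$.
\item Theorem~\ref{thm:casc} describes the pattern obtained after letting $h\to0$. It does not describe the layer in which a positive thickness cuts off the cascade.
\item A formal computation suggests that $\log t_n\sim2\pi\sqrt n$ for generic data. We prove only the upper bound. Our lower bounds on $t_n$ are those of Theorem~\ref{thm:disc}(ii).
\end{enumerate}
\end{remark}

\section{Duality, discreteness and regularity}\label{sec:dual}

We begin with an auxiliary problem. Its one-sided constraint will give the sign of the multiplier.

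\begin{lemma}\label{lem:relax}
Let $K:=1+|g'(\ell)|/(\omega_1g(\ell))$. The functional $J(\sigma)+KG_\sigma(\ell)$ has a minimizer $\sigma_0$ among patterns with $G_\sigma\ge g$. This minimizer is admissible, and so $J(\sigma_0)=J_*$.
\end{lemma}
\begin{proof}
\textit{Step 1: existence.} The functions
\begin{equation}\label{test}
v_t=\sqrt{xg(x)}\,e^{(1-t)x},\qquad t>1,\qquad\text{with weight }2\di t,
\end{equation}
form an admissible pattern, because $e_t(v_t)\lesssim t^{-2}$.

Let $(\sigma_j)$ be a minimizing sequence. Dividing $v$ by $e_t(v)^{1/2}$ and multiplying the measure by $e_t(v)$ changes neither $J$ nor $G$. So we may assume that $\sigma_j$ is carried by $X=\{e_t(v)\le1\}$ and has mass $J(\sigma_j)$. The sets $X\cap\{1/N\le t\le N\}$ are compact in $\R\times C([0,\ell])$. Hence a subsequence converges vaguely on $X$ to some $\sigma_0$, and
\[
J(\sigma_0)\le\sigma_0(X)\le\liminf J(\sigma_j),\qquad G_{\sigma_0}(\ell)\le\liminf G_{\sigma_j}(\ell).
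\]
On $X$ we have $\|v\|^2\lesssim\min\{t,1/t\}$. Therefore $G_{\sigma_j}\to G:=G_{\sigma_0}$ in distributions, and $G\ge g$.

\textit{Step 2: $G=g$.} For $v\ne0$, the energy $e_t(v)$ is least at $t=\|v'\|/\|wv\|\ge\omega_1$. So $t\ge\omega_1$ for $\sigma_0$-a.e.\ such pair.

Suppose that $I$ is a component of $\{G>g\}$. Take $\psi\in C^1$ with compact support in $I$ and a bounded Borel function $\chi(t,v)$. The variation $v\mapsto(1+s\chi\psi)v$ is allowed for small $|s|$. Since $\chi$ is arbitrary, for a.e.\ $(t,v)$ we obtain
\[
\tfrac12(v^2)''=v'^2+t^2w^2v^2\ \text{ in }I,\qquad (v^2)'(\ell)=-2Ktv(\ell)^2\ \text{ if }\ell\in I .
\]
Each $v^2$ is thus convex on $I$, and so is $G-g$. The latter is positive in $I$ and vanishes at its left endpoint. It is therefore increasing, and $\ell\in I$. For $x\in I$, convexity of $v^2$ and concavity of $g$ now give
\[
2K\omega_1g(\ell)(\ell-x)\le G(x)-G(\ell)\le g(x)-g(\ell)\le|g'(\ell)|(\ell-x).
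\]
This contradicts the choice of $K$.
\end{proof}

\begin{prop}[The multiplier]\label{prop:mult}
There is a measure $\Lambda=\lambda+\beta\delta_\ell$, with $\lambda\ge0$ a measure on $(0,\ell)$ and $\beta\in\R$, such that $\lambda([x,2x])\lesssim1$ and
\begin{equation}\label{Q}
\Q_t(v):=e_t(v)-\int v^2\di\Lambda\ge0\qquad\text{for all }t>0,\ v\in\V .
\end{equation}
Every admissible pattern satisfies $J(\sigma)-J_*=\int\Q_t(v)\di\sigma$.
\end{prop}
\begin{proof}
Let $\V_0$ consist of the functions in $\V$ that vanish near $0$. For $\psi\in\V_0$ and small $|s|$, let $\sigma_s$ be the image of $\sigma_0$ under $v\mapsto(1+s\psi/g)^{1/2}v$. Its excess length is $g+s\psi$. The map $\zeta\mapsto\int e_t(\zeta v)\di\sigma_0$ is a bounded quadratic form on $H^1$, so we may define
\[
\Lambda(\psi):=\frac{\di}{\di s}J(\sigma_s)\Big|_{s=0}=\int e_t(v,\psi v/g)\di\sigma_0 .
\]
By Lemma~\ref{lem:relax}, $\Lambda(\psi)+K\psi(\ell)\ge0$ whenever $\psi\ge0$. Hence $\Lambda+K\delta_\ell$ is a positive Radon measure on $(0,\ell]$.

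For $v\in\V_0$ and $\psi=v^2$, the pattern $\sigma_{-s}+s\delta_{(t,v)}$ is admissible for small $s>0$. This proves \eqref{Q} on $\V_0$. Taking $t=1/x$ and a cut-off function equal to $1$ on $[x,2x]$ gives $\lambda([x,2x])\lesssim1$. In particular $\int x\di\lambda<\infty$. Since $v(x)^2\le x\|v'\|^2$, the form $\Q_t$ is continuous on $\V$, and \eqref{Q} follows by density.

Finally, let $\zeta_\eta$ be a cut-off function that vanishes on $[0,\eta]$ and equals $1$ beyond $2\eta$. By Hardy's inequality, $\zeta_\eta v\to v$ in $\V$ and $e_t(\zeta_\eta v)\lesssim e_t(v)$. Therefore
\[
\int g\di\Lambda=\lim_{\eta\to0}\int e_t(v,\zeta_\eta v)\di\sigma_0=J_* .
\]
The last assertion follows from Fubini's theorem.
\end{proof}

We fix this $\Lambda$ for the rest of the paper. Let $\mathcal T$ be the set of $t>0$ for which $\Q_t$ has a nonzero null vector $v$.

Such a vector solves \eqref{EL} in the sense of measures. By uniqueness for the Cauchy problem at $\ell$, it is determined up to a factor. Since $|v|$ is also a null vector, $v$ has no zero in $(0,\ell]$. Since $s\mapsto\Q_s(v)$ is minimal at $s=t$, we have
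\begin{equation}\label{equi}
\|v'\|=t\|wv\| .
\end{equation}

\begin{prop}[Discreteness]\label{prop:barg}
Any distinct $t_1,\dots,t_N\in\mathcal T$ satisfy
\[
\sum_{i=1}^N\frac2{t_i}\le\int x\di\lambda+\ell\beta_+,\qquad\prod_{i=1}^Nt_i\ge\prod_{i=1}^N\omega_i .
\]
\end{prop}
\begin{proof}
Choose null vectors $v_i\neq0$, put $\mathsf T={\rm diag}(t_i)$, and let
\[
\mathsf A_{ij}=\int v_i'v_j',\qquad\mathsf M_{ij}=\int w^2v_iv_j,\qquad\mathsf L_{ij}=\int v_iv_j\di\Lambda .
\]
The equation for $v_i$ gives $\mathsf L_{ij}=\mathsf A_{ij}/t_i+t_i\mathsf M_{ij}$. By symmetry, $\mathsf A_{ij}=t_it_j\mathsf M_{ij}$ for $i\ne j$. For $i=j$ the same identity is \eqref{equi}. Thus
\[
\mathsf A=\mathsf{TMT},\qquad\mathsf L=\mathsf T^{-1}\mathsf A+\mathsf A\mathsf T^{-1}.
\]
The matrices $\mathsf A$ and $\mathsf M$ have the same kernel, namely the space of linear relations among the $v_i$. By the first identity this kernel is invariant under $\mathsf T$. If it were nontrivial it would contain a coordinate vector, which is impossible. So $\mathsf A$ is invertible, and ${\rm tr}(\mathsf A^{-1}\mathsf L)=2\sum_it_i^{-1}$.

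Let $(\phi_i)$ be a basis of the span of the $v_i$ with $\int\phi_i'\phi_j'=\delta_{ij}$. Then ${\rm tr}(\mathsf A^{-1}\mathsf L)=\int\sum_i\phi_i^2\di\Lambda$, and $\sum_i\phi_i(x)^2\le x$ by Bessel's inequality. This proves the first claim. The second follows from $\prod t_i^2=\det\mathsf A/\det\mathsf M$ and the min-max principle.
\end{proof}

From now on we consider an arbitrary minimizer $\sigma$. By Proposition~\ref{prop:mult}, it is carried by null vectors. So \eqref{spec} holds for some $t_1<t_2<\dots$ in $\mathcal T$ and positive null vectors $v_n$, and
\[
\sum_nv_n^2=g,\qquad\sum_ne_{t_n}(v_n)=J_* .
\]
There are infinitely many terms, because each $v_n^2$ is $o(x)$ at $0$. Theorem~\ref{thm:disc}(ii) follows from Proposition~\ref{prop:barg}. That $(t_n,v_n)$ does not depend on $\sigma$ is proved in Proposition~\ref{prop:uniq}.

We put
\[
b:=\sum_nt_nv_n^2,\qquad S:=\sum_n\big(v_n'^2+t_n^2w^2v_n^2\big).
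\]
For Lipschitz $\zeta$, testing \eqref{EL} with $\zeta^2v_n$ gives
\begin{equation}\label{IMS}
\Q_{t_n}(\zeta v_n)=t_n^{-1}\int\zeta'^2v_n^2 .
\end{equation}

\begin{lemma}[Regularity]\label{lem:reg}
We have $\lambda\in C^\infty((0,\ell])$, $\lambda\ge t_1$ and $\beta<w(\ell)$. For all $i,j$ and every compact interval $I\subset(0,\ell]$, the series $\sum_nt_n^j\|v_n\|_{C^i(I)}^2$ converges. Moreover
\begin{equation}\label{lam}
\lambda b=S-\tfrac12g'',\qquad 2\beta b(\ell)=g'(\ell).
\end{equation}
\end{lemma}
\begin{proof}
Call $x_0<\ell$ \emph{subcritical} if $\lambda(\{x_0\})<2w(x_0)$. Call $\ell$ subcritical if $\beta<w(\ell)$.

\textit{Step 1: regularity near subcritical points.} If $v$ vanishes at both ends of an interval $I$ containing its support, then
\[
\sup v^2\le\|v\|\,\|v'\|\le\frac{e_t(v)}{2\min_Iw}.
\]
If $v$ vanishes only at the left end, the same holds with twice the right-hand side. So a subcritical point has a neighbourhood $I$ such that $\Q_t\gtrsim e_t$ on functions supported in $I$, uniformly in $t$. By \eqref{IMS},
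\[
\|(\zeta v_n)'\|^2+t_n^2\|\zeta v_n\|^2\lesssim\int\zeta'^2v_n^2
\]
for $\zeta$ supported in $I$. Iterating with nested cut-offs, we find on any smaller neighbourhood $I'$
\begin{equation}\label{cacc}
\sum_n(1+t_n)^j\|v_n\|^2_{H^1(I')}\le C_j\int_Ig .
\end{equation}
We may therefore sum the identities $\frac12(v_n^2)''=v_n'^2+t_n^2w^2v_n^2-t_n\lambda v_n^2$. This gives the first formula in \eqref{lam} on $I'$. There $b$ is continuous and positive, and $\lambda\ge S/b\ge t_1$.

By \eqref{EL}, the bound \eqref{cacc} also holds for $\sup|v_n'|^2$. Hence $S$ and $\lambda$ are bounded. Using \eqref{EL} and \eqref{lam} in turn, we obtain bounds for all derivatives of $v_n$, $b$ and $\lambda$.

\textit{Step 2: all points are subcritical.} The other points are isolated, so $\lambda\ge t_1\di x$ everywhere by Step 1. Suppose that $x_0$ is not subcritical. Take $v=\zeta e^{-t|W-W(x_0)|}$, with a fixed cut-off $\zeta$ near $x_0$, and let $t\to\infty$. In the variable $y=W(x)$,
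\[
e_t(v)=\int2t\,w\,e^{-2t|y-W(x_0)|}\di y+O(t^{-2}).
\]
For $x_0<\ell$ this equals $2w(x_0)+O(t^{-2})$. For $x_0=\ell$ it is at most $w(\ell)+O(t^{-2})$, since $w'\ge0$. In both cases $\int v^2\di\Lambda\ge\Lambda(\{x_0\})+c/t$ with $c>0$, which contradicts \eqref{Q}.

The second formula in \eqref{lam} now follows by summing the boundary conditions.
\end{proof}

\section{Self-similarity and uniqueness}\label{sec:cascade}

Put $\lambda_0:=2w/x+w'$. For $v\in\V$, an integration by parts gives
\begin{equation}\label{square}
t\Q_t(v)=\int_0^\ell\Big(v'-\frac vx+twv\Big)^2-t\int_0^\ell(\lambda-\lambda_0)v^2+\Big(\frac1\ell-t\big(w(\ell)+\beta\big)\Big)v(\ell)^2 .
\end{equation}
The square vanishes for $v=xe^{-tW}$. We measure the distance of the minimizer from these functions by
\[
d_n:=v_n'-\frac{v_n}x+t_nwv_n,\qquad |d|^2:=\sum_nd_n^2 .
\]

\begin{prop}\label{prop:key}
We have $1\lesssim b\lesssim1$ on $(0,\ell]$, and $\int_0^\ell|d|^2\di x<\infty$.
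\end{prop}
\begin{proof}
By the Cauchy--Schwarz inequality, $S\ge|b'|$ and $S\ge(g'^2/4+b^2)/g$. So \eqref{lam} gives, for small $x$,
\[
\lambda\ge|(\log b)'|,\qquad\lambda\gtrsim(b+1/b)/x .
\]
Recall that $\int_x^{2x}\lambda\lesssim1$. The second inequality bounds $b+1/b$ at some point of $[x,2x]$, and the first then bounds it on the whole interval.

Expanding the squares gives $|d|^2=S+g/x^2-g'/x+wb'-2wb/x$. We insert \eqref{lam} and note that $g/x^2-g'/x$ is bounded. The result is
\begin{equation}\label{key}
\lambda-\lambda_0=\frac{|d|^2}{b}-w(\log b)'+O(1).
\end{equation}
On the other hand, \eqref{Q} and \eqref{square} with $v=xe^{-tW}$ show that
\[
\int_0^\ell(\lambda-\lambda_0)x^2e^{-2tW}\di x\lesssim e^{-2tW(\ell)}\qquad\text{for }t\ge1 .
\]
Multiply by $4t$ and integrate over $1<t<\tau$. We get $\int(\lambda-\lambda_0)\varphi_\tau\le C$, where
\[
\varphi_\tau=\frac{x^2}{W^2}\Big[(1+2W)e^{-2W}-(1+2\tau W)e^{-2\tau W}\Big].
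\]
These functions vanish at $0$ and have uniformly bounded variation. As $\tau\to\infty$ they increase to a function that is bounded below by a positive constant. Since $\log b$ is bounded, an integration by parts in \eqref{key} gives $\int|d|^2\varphi_\tau\le C$. We conclude by monotone convergence.
\end{proof}

\begin{prop}\label{prop:blow}
Theorem~\ref{thm:casc}(i),(ii) hold, $t_{n+1}/t_n\to1$, and $x\lambda(x)\to2$ as $x\to0$. Moreover there is $\kappa>0$ such that
\begin{equation}\label{bounds}
|\lambda^{(i)}|\le C_ix^{-1-i},\qquad|b'|\lesssim x^{-1},\qquad v_n(x)\lesssim\sqrt{p_n}\,xe^{-\kappa t_nx}.
\end{equation}
\end{prop}
\begin{proof}
\textit{Step 1: the limit law.} Fix $\alpha>1$. Since $(e^{t_nW}v_n/x)'=e^{t_nW}d_n/x$, we have
\[
\Big|\frac{v_n(\alpha x)}{\alpha x}-e^{-t_n(W(\alpha x)-W(x))}\frac{v_n(x)}x\Big|\le\int_x^{\alpha x}\frac{|d_n(s)|}s\di s .
\]
By Proposition~\ref{prop:key}, the right-hand side has $\ell^2$-norm $o(x^{-1/2})$. The sequence $(v_n(\alpha x)/(\alpha x))_n$ has squared norm $g(\alpha x)/(\alpha x)^2\sim1/(\alpha x)$. Also $W(\alpha x)-W(x)\sim(\alpha-1)x$. By monotonicity in $\alpha$, it follows that
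\[
\int e^{-2(\alpha-1)s}\di\nu_x(s)\to\frac1\alpha=\int_0^\infty e^{-2(\alpha-1)s}\,2e^{-2s}\di s .
\]
The continuity theorem for Laplace transforms gives (i). The limit charges every interval, so $t_{n+1}/t_n\to1$.

\textit{Step 2: the multiplier.} From $\sum_nv_nd_n=g'/2-g/x+wb$ we get
\[
|b-\tfrac12|\lesssim x+\sqrt x\,|d| .
\]
Thus $b(x\,\cdot)\to\frac12$ in $L^2_{\rm loc}(0,\infty)$ as $x\to0$. By \eqref{key}, the positive measures $x\lambda(xs)\di s$ converge to $2\di s/s$. In particular, their mass on $[0.9,1.1]$ is less than $1$ for small $x$.

The functions $x^{-1/2}v_n(xs)$ solve the differential equation in \eqref{EL}, with frequencies $xt_n$, weight $w(xs)$ and multiplier $x\lambda(xs)$. The rescaled $b$ is $b(xs)\gtrsim1$. So Step 1 of Lemma~\ref{lem:reg} applies to them near $s=1$, with constants independent of $x$. This gives the first two bounds in \eqref{bounds}, and it improves the convergence to $x\lambda(x)\to2$.

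\textit{Step 3: the modes.} Since $v_n\lesssim\sqrt x$ and $\lambda\lesssim1/x$, equation \eqref{EL} shows that $v_n\in C^1([0,\ell])$. It also shows that $v_n/x$ solves the Volterra equation
\[
\frac{v_n(x)}x=v_n'(0)+\int_0^x\Big(1-\frac sx\Big)\big(st_n^2w^2-t_ns\lambda\big)\frac{v_n(s)}s\di s ,
\]
whose kernel is bounded. Hence $v_n'(0)>0$. After rescaling by $t_n$, the kernels converge locally uniformly to that of the equation $v''=(1-2/s)v$. The normalized solution of this equation is $se^{-s}$. Gronwall's lemma gives the asymptotics of $v_n$ in (ii). Combining them with Step 1, we find
\[
x\sum_{t_n\le1/x}p_n\sim\int_{[0,1]}e^{2s}\di\nu_x\to2 .
\]

\textit{Step 4: decay.} For $v\in\V$ we have $w(\ell)v(\ell)^2=\int(wv^2)'\le(1+C/t)e_t(v)$. If $v$ vanishes on $[0,M/t]$, we also have $\int\lambda v^2\le(C/M)e_t(v)$. Since $\beta<w(\ell)$, we can fix $M$ so that $\Q_t\gtrsim e_t$ on such functions, for all $t\ge M/\ell$.

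Apply \eqref{IMS} with $\zeta=\chi(t_nx/M)e^{\kappa t_nx}$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\kappa$, the term that comes from differentiating the exponential is absorbed on the left. By Step 3,
\[
\sup(\zeta v_n)^2\le e_{t_n}(\zeta v_n)\lesssim t_n\int_0^{2M/t_n}v_n^2\lesssim p_nt_n^{-2}.
\]
Together with Step 3, this proves the last bound in \eqref{bounds}.
\end{proof}

Summing over dyadic blocks of $t_n$, Theorem~\ref{thm:casc}(ii) gives
\begin{equation}\label{sums}
\sum_np_n(t_ny)^\alpha e^{-ct_ny}\lesssim\frac1y\qquad\text{for }y>0,\ \alpha>-1,\ c>0 .
\end{equation}
Theorem~\ref{thm:disc}(iii) follows from this and \eqref{bounds}. The next proposition completes the proof of Theorem~\ref{thm:disc}.

\begin{prop}[Uniqueness]\label{prop:uniq}
The sequence $(t_n,v_n)$ is the same for all minimizers.
\end{prop}
\begin{proof}
Let $q:=t^2w^2-t\lambda$. Let $\phi_t$ solve $\phi''=q\phi$ with $\phi(\ell)=1$ and $\phi'(\ell)=\beta t$. Each minimizer writes $g$ as a combination of the functions $\phi_t^2$, $t\in\mathcal T$. Let $c_t$ be the difference of the coefficients for two minimizers. Then
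\[
\sum_tc_t\phi_t^2=0,\qquad\sum_t|c_t|e^{\kappa\ell t}<\infty,
\]
the latter by \eqref{bounds} and \eqref{sums}. By Lemma~\ref{lem:reg} we may differentiate term by term. So $\sum_tc_tP_j(t)=0$ for all $j$, where $P_j(t):=\partial_x^j(\phi_t^2)(\ell)$ is a polynomial in $t$.

We claim that the $P_j$ span all polynomials. Given the claim, all moments of $(c_t)$ vanish. Then $\sum_tc_te^{zt}$ vanishes identically for ${\rm Re}\,z<\kappa\ell$, and hence $c_t=0$ for all $t$.

To prove the claim, we write $q$ and $q'$ for the values of $q$ and $\partial_xq$ at $\ell$. We have $P_0=1$, $P_1=2\beta t$ and $P_2=2\beta^2t^2+2q$. Differentiating the identity $(\phi^2)'''=4q(\phi^2)'+2q'\phi^2$ gives
\begin{equation}\label{rec}
P_{j+3}=4qP_{j+1}+(4j+2)q'P_j+\sum_{i<j}r_{ij}P_i,\qquad\deg r_{ij}\le2 .
\end{equation}
If $\beta\ne0$, then $\deg P_j=j$ by induction, and the claim follows.

If $\beta=0$, then $P_1=0$, $P_2=2q$ and $P_3=2q'$. By induction, \eqref{rec} shows that for $j\ge1$
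\[
P_{2j}\equiv a_jq^j,\qquad P_{2j+1}\equiv b_jq^{j-1}q'\qquad\text{modulo degree at most }2j-2,
\]
with $a_j,b_j>0$. So it suffices to show that $q$ and $q'$ are linearly independent, for then they span $\{t,t^2\}$.

Otherwise $q'=\gamma q$ with $\gamma=(w^2)'(\ell)/w^2(\ell)$. Summing $P_2$ and $P_3$ with the weights $v_n(\ell)^2$ then gives $g'''(\ell)=\gamma g''(\ell)$, that is, $(g''/w^2)'(\ell)=0$. But $g'(\ell)=0$ by \eqref{lam}. This contradicts \eqref{H}.
\end{proof}

\section{Rate of convergence and number of wavenumbers}\label{sec:rate}

\noindent\textbf{Description of the proof strategy.} To first order in $\lambda-\lambda_0$, the bottom of the spectrum of $\Q_t$ is given by a Laplace transform $F(t)$ of $\lambda-\lambda_0$. The bottom of the spectrum has a double zero at each $t_n$, so $F(t_n)$ and $F'(t_n)$ are quadratically small. We sum these relations against a rational weight. The length constraint turns the sum into a coercive quadratic expression in $\lambda-\lambda_0$, and this gives the rate.

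\medskip
In this section the independent variable is $y=W(x)\in(0,Y]$, where $Y=W(\ell)$, and primes denote derivatives in $y$. Put
\[
\rho:=x^2w,\qquad U:=\frac{x^2(\lambda-\lambda_0)}{w},\qquad\bar g:=\frac g{x^2}.
\]
The functions $\rho/y^2$ and $y\bar g$ are smooth and positive on $[0,Y]$ and equal to $1$ at $0$. By Proposition~\ref{prop:blow}, $U=o(y)$ and $|U^{(i)}|\le C_iy^{1-i}$. We write
\[
v_n=\sqrt{p_n}\,x\,c_n,\qquad j_n:=c_n'+t_nc_n,\qquad f_n:=c_n-e^{-t_ny}.
\]
Then $\sum_np_nc_n^2=\bar g$, $0<c_n\lesssim e^{-\kappa t_ny}$, $f_n(0)=0$ and $\sup|f_n|\to0$. Below, $\kappa\in(0,1)$ may decrease from line to line, and we often omit the index $n$.

Equation \eqref{EL} becomes
\begin{equation}\label{j}
(\rho e^{-ty}j)'=-tUe^{-ty}c,\qquad(\rho j)(0)=0,\qquad|j(Y)|\lesssim tc(Y).
\end{equation}
Integrate it from $0$ when $ty\le1$, and from $Y$ when $ty\ge1$. Using $|U|\lesssim y$, we find
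\[
|j|+|c'|\lesssim te^{-\kappa ty}.
\]

We measure the size of $U$ at scale $y>0$ by
\[
D(y)^2:=y^{3/2}+\int_0^Y\frac{U(s)^2}{s^3}\min\Big\{\frac sy,\frac ys\Big\}^{3/2}\di s,\qquad D_n:=D(1/t_n).
\]
Then $D(y)\to0$ as $y\to0$, and
\begin{equation}\label{D}
\begin{gathered}
D(s)\le D(y)\max\{s/y,y/s\}^{3/4},\\
\int_0^y|U|\lesssim y^2D(y),\qquad\int_0^Y|U|e^{-ct_ny}\di y\lesssim t_n^{-2}D_n\quad(c>0).
\end{gathered}
\end{equation}
The last two bounds follow from the first and the Cauchy--Schwarz inequality on dyadic intervals. We write $\eps_n$ for null sequences, and $\eps(y)$ for bounded nondecreasing functions with $\eps(0^+)=0$. Finally, let
\[
F(t):=\int_0^YUe^{-2ty}\di y,\qquad\Xi(y):=\int_0^yU,\qquad H(y):=\sum_np_ne^{-2t_ny}.
\]

\begin{lemma}\label{lem:nodes}
We have $|\Xi(y)|\le\eps(y)y^2D(y)$, and
\begin{gather}
|j_n|\le\eps_nt_nD_n(t_ny)^{-3/4}e^{-\kappa t_ny},\qquad|f_n|\le\eps_nD_ne^{-\kappa t_ny},\label{jf}\\
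|F(t_n)|+t_n|F'(t_n)|\le\eps_nt_n^{-2}D_n^2 .\label{FF}
\end{gather}
\end{lemma}
\begin{proof}
\textit{Step 1: the bound on $\Xi$.} Integrating \eqref{j} over $(0,Y)$ gives
\begin{equation}\label{F0}
F(t_n)=-\int_0^YUe^{-t_ny}f_n\di y+O(e^{-t_nY}).
\end{equation}
By \eqref{D}, this is $o(t_n^{-2}D_n)$.

Let $y_i\to0$. The functions $U_i(s):=U(y_is)/(y_iD(y_i))$, extended by zero, are bounded in $L^2(s^{-3}\min\{s,1/s\}^{3/2}\di s)$. Let $U_\infty$ be a weak limit. Since $t_{n+1}/t_n\to1$, for any $\tau>0$ we can choose $n_i$ with $t_{n_i}y_i\to\tau$. Then
\[
\int_0^\infty U_\infty e^{-2\tau s}\di s=\lim_i\frac{F(t_{n_i})}{y_i^2D(y_i)}=0 .
\]
Hence $U_\infty=0$, and so $\int_0^1U_i\to0$. This is the bound on $\Xi$.

\textit{Step 2: proof of \eqref{jf}.} We integrate \eqref{j} as before, but now write $U=\Xi'$ and integrate by parts. For $ty\le1$ we get
\[
|j(y)|\lesssim ty^{-2}\sup_{s\le y}|\Xi(s)|\lesssim t\,\eps(1/t)D(y).
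\]
For $ty\ge1$ we get
\[
|j(y)|\lesssim ty^{-2}e^{ty}\Big(|\Xi(y)|e^{-(1+\kappa)ty}+t\int_y^Y|\Xi|e^{-(1+\kappa)ts}\di s+e^{-(1+\kappa)tY}\Big).
\]
For $s\ge1/t$ we have $|\Xi(s)|\le\eps(s)t^{-2}D_n(ts)^{11/4}$. Also $\sup_s\eps(s)e^{-\kappa ts/4}\to0$ as $t\to\infty$. Together with \eqref{D} and $D_n\ge t_n^{-3/4}$, these facts give the bound on $j_n$. The bound on $f_n$ follows from $f(y)=\int_0^ye^{-t(y-s)}j(s)\di s$.

\textit{Step 3: proof of \eqref{FF}.} Write $\mathcal R$ for any quantity bounded by $\eps_nt_n^{-2}D_n^2$. By \eqref{F0}, \eqref{D} and \eqref{jf}, $F(t_n)=\mathcal R$.

The function $s\mapsto s\Q_s(v_n)$ has a minimum at $t_n$. Differentiating \eqref{square} in the frequency therefore gives
\[
2\int\rho jc-\int Uc^2=O(c(Y)^2).
\]
Replacing $c$ by $e^{-ty}$ in both integrals produces an error $\mathcal R$. Hence $\int\rho je^{-ty}=\frac12F(t)+\mathcal R=\mathcal R$. On the other hand, an integration by parts and \eqref{j} give
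\[
\int\rho je^{-ty}\di y=t\int yUe^{-ty}c\di y+\mathcal R=-\frac t2F'(t)+\mathcal R .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:H}
On $(0,Y]$ we have $|H-\bar g|\lesssim D/y$ and
\begin{equation}\label{H3}
(yH)'''=aU'+O\big(y^{-4}|U|+y^{-3}D\big),\qquad a:=\frac{2yb}{x^2\rho}.
\end{equation}
Moreover $y^{-3}\lesssim a\lesssim y^{-3}$ and $|a'|\lesssim y^{-4}$.
\end{lemma}
\begin{proof}
We have $\bar g-H=\sum_np_nZ_n$, where $Z:=c^2-e^{-2ty}=f(c+e^{-ty})$. The first claim follows from \eqref{jf}, \eqref{D} and \eqref{sums}.

By \eqref{j},
\begin{gather*}
(c^2)'=-2tc^2+2cj,\qquad(cj)'=j^2-\frac{\rho'}\rho cj-\frac{tU}\rho c^2,\\
(j^2)'=2\Big(t-\frac{\rho'}\rho\Big)j^2-\frac{2tU}\rho cj .
\end{gather*}
We use these formulas to differentiate $Z$, and we bound one factor $j$ in quadratic terms by $Cte^{-\kappa ty}$. This gives
\[
\Big|Z'''+2t\Big(\frac U\rho\Big)'c^2\Big|+\frac{|Z''|}y\lesssim\Big(t+\frac1y\Big)\Big[t^2|f|+\Big(t+\frac1y\Big)|j|+\frac{t|U|}{y^2}\Big]e^{-\kappa ty}.
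\]
Multiply by $p_n$ and sum, using \eqref{jf}, \eqref{D} and \eqref{sums}. The lowest power of $t_ny$ that occurs is $-1/2$, so \eqref{sums} applies. The right-hand sides sum to $O(y^{-4}D+y^{-5}|U|)$.

Now \eqref{H3} follows, because $\sum_np_nt_nc_n^2=b/x^2$ and $(y\bar g)'''$ is bounded. The bounds on $a$ come from Propositions~\ref{prop:key} and~\ref{prop:blow}.
\end{proof}

\begin{prop}\label{prop:rate}
For every $\vartheta>0$ we have $D(y)\lesssim y^{1/2-\vartheta}$ on $(0,Y]$.
\end{prop}
\begin{proof}
Let $L\ge1$, $0<R\le\min\{1,Y/4\}$ and $z:=L/R$. Let $\eta<R/2$ be a parameter that will tend to zero first; $o(1)$ refers to this limit. Put
\[
X_\eta(R):=\int_\eta^R\frac{U^2}{y^3}\di y,\qquad N(R):=1+\int_R^Y\frac{U^2}{y^4}\di y .
\]
By Fubini's theorem and $U=o(y)$,
\begin{equation}\label{fub}
\int_\eta^RD^2\frac{\di y}y+R\int_R^YD^2\frac{\di y}{y^2}\lesssim X_\eta(R)+RN(R)+o(1).
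\end{equation}

\textit{Step 1: an identity.} Take a standard cut-off $\chi$ supported in $[\eta,Y/2]$, increasing on $[\eta,2\eta]$ and equal to $1$ on $[2\eta,Y/4]$. Let $\psi$ solve
\[
\psi'+z\psi=\chi U\ \text{ on }(0,\infty),\qquad\psi(0)=0 .
\]
Then $\psi=0$ on $(0,\eta)$ and $\sup|\psi|+\int_Y^\infty|\psi|\lesssim1/z$. With $\tilde F(t):=\int\chi Ue^{-2ty}\di y$, we have
\[
\Phi(t):=\frac{(2t)^3}{2t+z}\tilde F(t)=\int_0^\infty\psi'''e^{-2ty}\di y .
\]
Therefore
\begin{equation}\label{poh}
\frac12\sum_np_n\Phi'(t_n)=-\int_0^\infty y\psi'''H\di y=\int_0^\infty\psi\,(yH)'''\di y .
\end{equation}
The part $y>Y$ of the last integral is $O(1/z)$. On $(0,Y)$ we insert \eqref{H3}. Replacing $U'$ by $(\chi U)'$ costs $o(1)$ on $(\eta,2\eta)$ and $O(1/z)$ on $(Y/4,Y)$. Integrating by parts, we find
\[
\int_0^Ya\psi(\chi U)'=-\int_0^Ya\psi'^2+\frac z2\int_0^Ya'\psi^2-\int_0^Ya'\psi\chi U+O(1/z).
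\]
So \eqref{poh} gives
\begin{equation}\label{coer}
\int_0^Y\frac{\psi'^2}{y^3}\lesssim\int_\eta^Y\frac{|\psi|}{y^4}\big(z|\psi|+|U|+yD\big)+\sum_np_n|\Phi'(t_n)|+\frac1z+o(1).
\end{equation}

\textit{Step 2: the sum.} We have $|\Phi'|\lesssim\frac{t^2}{t+z}\big(|\tilde F|+t|\tilde F'|\big)$.

For $t>1/\eta$, the bracket is $o(t^{-2})e^{-t\eta}$, so these terms contribute $o(1)$. For $t\le1/\eta$, replacing $\tilde F$ by $F$ changes the bracket by at most $o(\eta^2)+Ce^{-tY/4}$. This contributes $o(1)+O(1/z)$. Using \eqref{FF} and summing over dyadic blocks, we obtain
\[
\sum_np_n|\Phi'(t_n)|\lesssim\int_\eta^Y\frac{\eps(y)D^2}{1+zy}\frac{\di y}y+\frac1z+o(1).
\]
The integral is at most a constant times
\[
\eps(R)\int_\eta^RD^2\frac{\di y}y+\frac1z\int_R^YD^2\frac{\di y}{y^2}.
\]

\textit{Step 3: the integral.} Recall that $\psi(y)=\int_0^ye^{-z(y-s)}\chi U\di s$.

For $y\ge R$, split this convolution at $y/2$. Young's inequality and \eqref{D} give $\|\psi\|_{L^2(y,2y)}\lesssim z^{-1}y^{3/2}D(y)$. Hence the interval $(R,Y)$ contributes at most $Cz^{-1}\int_R^YD^2y^{-2}\di y$ to the integral on the right of \eqref{coer}.

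For $y\le R$, the factor $e^{-z(y-s)}\chi(s)$ is monotone in $s$ and at most $1$. By Lemma~\ref{lem:nodes},
\[
|\psi(y)|\le2\sup_{s\le y}|\Xi(s)|\lesssim\eps(R)y^2D(y).
\]
Since $zy\le L$, the interval $(\eta,R)$ contributes at most
\[
CL\eps(R)\Big(X_\eta(R)+\int_\eta^RD^2\frac{\di y}y\Big).
\]
As $U=\psi'+z\psi$ on $(2\eta,R)$, the same bound on $\psi$ also shows that
\[
X_\eta(R)\lesssim\int_0^Y\frac{\psi'^2}{y^3}+L^2\eps(R)\int_\eta^RD^2\frac{\di y}y+o(1).
\]

\textit{Step 4: conclusion.} We combine these estimates with \eqref{fub} and $1/z=R/L$:
\[
X_\eta(R)\le C\big(L^{-1}+L^2\eps(R)\big)\big(X_\eta(R)+RN(R)\big)+o(1).
\]
Here $C$ and $\eps$ do not depend on $L$, $R$ or $\eta$. Given $\vartheta\in(0,1/2)$, choose first $L$ large and then $R_\vartheta$ small. For $R\le R_\vartheta$ we absorb $X_\eta(R)$ and let $\eta\to0$. This gives
\[
X_0(R)\le\vartheta RN(R).
\]
An integration by parts now yields
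\[
N(R)\le C+\int_R^Y\frac{X_0(y)}{y^2}\di y\le C_\vartheta+\vartheta\int_R^{R_\vartheta}N(y)\frac{\di y}y .
\]
By Gronwall's lemma, $N(R)\lesssim R^{-\vartheta}$. Finally,
\[
D(y)^2\le y^{3/2}+X_0(y)+yN(y)\lesssim y^{1-\vartheta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:casc}(iii),(iv)]
\textit{Proof of (iii).} The functions $s\mapsto U(ys)/y$ on $(1/2,1)$ have $L^2$-norm $O(y^{1/2-\vartheta})$. They are also bounded in every $C^i$. Interpolation gives $|U|\lesssim y^{3/2-\vartheta}$ for every $\vartheta>0$, which is (iii).

\textit{Proof of (iv).} It remains to bound $t_n$. By Lemma~\ref{lem:H}, Proposition~\ref{prop:rate} and \eqref{sums},
\begin{equation}\label{HL2}
\|H-1/y\|_{L^2(1/\tau,\infty)}\lesssim\tau^\vartheta\qquad\text{for }\tau\ge1 .
\end{equation}
For large $L$ and $1\le\tau\le e^L/L^2$, consider
\[
B(t):=\prod_{t_n\le e^L}\frac{t-t_n}{t+t_n},\qquad\Psi(t):=\frac{B(t)^2e^{-2t/\tau}}{t+\tau}.
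\]
We have $|B|\le1$ in the right half-plane. By the Paley--Wiener theorem, $\Psi(t)=\int_{1/\tau}^\infty\varphi(y)e^{-2ty}\di y$ with $\|\varphi\|_{L^2}\lesssim\tau^{-1/2}$. Since $2\int_0^\infty e^{-2ty}\di t=1/y$, the bound \eqref{HL2} gives
\[
\Big|\sum_np_n\Psi(t_n)-2\int_0^\infty\Psi\di t\Big|=\Big|\int\varphi\,(H-1/y)\di y\Big|\lesssim\tau^{-1/2+\vartheta}.
\]
Only the terms with $t_n>e^L$ appear in the sum, and by \eqref{sums} they add up to $O(e^{-L^2})$. As $\Psi\ge0$ on $(0,\infty)$, we obtain $\int_\tau^{e\tau}B^2\di t/t\lesssim\tau^{-1/2+\vartheta}$. By Jensen's inequality,
\[
\int_\tau^{e\tau}\log\frac1{B^2}\,\frac{\di t}t\ge\Big(\frac12-\vartheta\Big)\log\tau-C .
\]
Sum this over $\tau=e^i$ with $0\le i\le L-2\log L$. Each factor of $B$ contributes at most
\[
\int_0^\infty\log\Big(\frac{t+1}{t-1}\Big)^2\frac{\di t}t=\pi^2
\]
to the left-hand side. Hence
\[
\pi^2\,\#\{n:t_n\le e^L\}\ge\Big(\frac14-\frac\vartheta2-o(1)\Big)L^2 .
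\]
We take $L=\log t_n$ and recall that $\vartheta$ is arbitrary.
\end{proof}

\section{Consequences for thin sheets}\label{sec:sheets}

\begin{proof}[Proof of Theorem~\ref{thm:lame}]
Part (a) follows from Lemma~\ref{lem:corr} and Theorem~\ref{thm:disc}.

\textit{Proof of (b).} Consider first the model data, for which $\omega_1=\pi/2$ and $\omega_2=3\pi/2$. The pattern \eqref{test} gives
\begin{align*}
J_*&\le1+\int_0^\infty\frac{1-e^{-2s}(1-2s+2s^2)}{2s(1+s)}\di s\\
&=\frac{1+\gamma_E+\log2+5e^2E_1(2)}2<2.039 .
\end{align*}
Here $\gamma_E$ is Euler's constant and $E_1(2)=\int_2^\infty e^{-s}\di s/s=0.04890\ldots$

We have $2\sum_n\|v_n\|^2=1$, and $J_*=2\sum_nt_n\|v_n\|^2$ by \eqref{equi}. In particular $\pi/2\le t_1<2.039$.

Let $\alpha$ be the smaller of $1/5$ and $2\sum_{n\ge2}\|v_n\|^2$. By Theorem~\ref{thm:disc}(ii),
\[
J_*\ge(1-\alpha)t_1+\alpha t_2\ge(1-\alpha)t_1+\alpha\frac{\omega_1\omega_2}{t_1}\ge\frac\pi2+\pi\alpha .
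\]
In the last step we used that the preceding expression increases with $t_1\ge\omega_1$. Hence $\alpha<0.1491$, and the first mode carries more than $85\%$ of the excess length.

For the Lam\'e data, rescale $x=\ell s$, $\tilde t=\ell t$ and $\tilde v=\ell^{-1/2}v$. The new data $w(\ell s)$ and $g(\ell s)/\ell$ converge smoothly to the model data as $\ell\to0$. So do $\omega_1$, $\omega_2$ and the energy of \eqref{test}. The estimates above therefore hold up to errors that vanish with $\ell$. We conclude by \eqref{phys}, since $1.25^2<\pi/2$ and $2.039<1.43^2$.

\textit{Proof of (c).} Theorem~\ref{thm:Ma} and part (a) give $\mu_h(\xi^h)\stackrel*\rightharpoonup\mu_*$. By \eqref{lower}, these measures have bounded second moments in $k$, and their first marginals are bounded in $W^{1,1}$. So their total masses converge as well.

Let $X_n^h(r)$ be the vector of the coefficients $im\xi^h_m(r)$ with $\big||m|\sqrt h-k_n\big|\le\eta_h$. If $\eta_h\to0$ slowly enough, then $|X^h_n|^2\stackrel*\rightharpoonup A_n^2$ for every $n$. By \eqref{lower}, $X_n^h$ is bounded in $H^1$. Hence $|X_n^h|\to A_n$ uniformly and weakly in $H^1$.

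The modes in $X_n^h$ contribute
\[
(1+o(1))\,\pi\int\Big(\frac{r(u^\star)'}{k_n^2}\big|(X_n^h)'\big|^2+\frac{k_n^2}{r^3}|X_n^h|^2\Big)\di r
\]
to the right-hand side of \eqref{lower}. By lower semicontinuity, the lower limit of this quantity is at least the energy of the $n$-th term of $\mu_*$. These energies add up to $\min\F_\infty$, which is the limit of the left-hand side of \eqref{lower}. So each contribution converges to the energy of the corresponding term. Now
\[
|X'|^2=(|X|')^2+|X|^2\,\big|(X/|X|)'\big|^2 ,
\]
and the first term alone accounts for the limit. Since $A_n>0$ on $[\Rin,R_0)$, the derivative of $X_n^h/|X_n^h|$ tends to zero in $L^2(\Rin,R)$ for every $R<R_0$.

Let $\Theta_n^h$ be the trigonometric polynomial with coefficient vector $\hat\Theta_n^h:=X_n^h(\Rin)/|X_n^h(\Rin)|$. Then $X_n^h-A_n\hat\Theta_n^h\to0$ uniformly on $(\Rin,\Rout)$. The mass of the modes that do not belong to $X_1^h,\dots,X_N^h$ tends to $\sum_{n>N}\int A_n^2\di r$, which vanishes as $N\to\infty$. Plancherel's identity completes the proof.
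\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{Ba} V. Bargmann, On the number of bound states in a central field of force, \emph{Proc. Natl. Acad. Sci. USA} 38 (1952), 961--966.
\bibitem{Be} P. Bella, The transition between planar and wrinkled regions in a uniaxially stretched thin elastic film, \emph{Arch. Ration. Mech. Anal.} 216 (2015), 623--672.
\bibitem{BK} P. Bella and R. V. Kohn, Wrinkles as the result of compressive stresses in an annular thin film, \emph{Comm. Pure Appl. Math.} 67 (2014), 693--747.
\bibitem{BM} P. Bella and R. Marziani, $\Gamma$-convergence for plane to wrinkles transition problem, \emph{J. Nonlinear Sci.} (2025); arXiv:2312.06469.
\bibitem{Co} S. Conti, Branched microstructures: scaling and asymptotic self-similarity, \emph{Comm. Pure Appl. Math.} 53 (2000), 1448--1474.
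\bibitem{Da} B. Davidovitch, Period fissioning and other instabilities of stressed elastic membranes, \emph{Phys. Rev. E} 80 (2009), 025202(R).
\bibitem{DSC} B. Davidovitch, R. D. Schroll and E. Cerda, Nonperturbative model for wrinkling in highly bendable sheets, \emph{Phys. Rev. E} 85 (2012), 066115.
\bibitem{DSVAC} B. Davidovitch, R. D. Schroll, D. Vella, M. Adda-Bedia and E. Cerda, Prototypical model for tensional wrinkling in thin sheets, \emph{Proc. Natl. Acad. Sci. USA} 108 (2011), 18227--18232.
\bibitem{GBM} J.-C. G\'eminard, R. Bernal and F. Melo, Wrinkle formations in axi-symmetrically stretched membranes, \emph{Eur. Phys. J. E} 15 (2004), 117--126.
\bibitem{HDSRM} J. Huang, B. Davidovitch, C. D. Santangelo, T. P. Russell and N. Menon, Smooth cascade of wrinkles at the edge of a floating elastic film, \emph{Phys. Rev. Lett.} 105 (2010), 038302.
\bibitem{KM} R. V. Kohn and S. M\"uller, Surface energy and microstructure in coherent phase transitions, \emph{Comm. Pure Appl. Math.} 47 (1994), 405--435.
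\bibitem{Ma} R. Marziani, Wrinkling in the Lam\'e problem: a $\Gamma$-convergence approach, arXiv:2605.19598 (2026).
\bibitem{Ne} D. J. Newman, Rational approximation to $|x|$, \emph{Michigan Math. J.} 11 (1964), 11--14.
\bibitem{TNW} L. N. Trefethen, Y. Nakatsukasa and J. A. C. Weideman, Exponential node clustering at singularities for rational approximation, quadrature, and PDEs, \emph{Numer. Math.} 147 (2021), 227--254.
\end{thebibliography}

\end{document}
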